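\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lct}{lct}
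\numberwithin{equation}{section}
\title{Bernstein--Sato polynomials of cones\\ and highest weight orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the Bernstein--Sato polynomial, with multiplicities, of the
affine cone over an arbitrary positive-dimensional projective scheme in
every sufficiently high Veronese embedding. If the cone lies in $\C^n$,
its vertex adds exactly two simple roots, $-n/2$ and $-(n+1)/2$, to those
of the projective scheme. For a smooth variety of dimension $d$ with
unobstructed lines, cut out by quadrics with linear syzygies, the same
formula holds as soon as $n\ge2d+4$. It gives the polynomial of the highest
weight orbit of every irreducible representation in this range. This
includes Pl\"ucker, Segre and Veronese ideals outside small cases, and the
minimal nilpotent orbit of every simple Lie algebra other than
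$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. The proof uses a localized
functional equation, a dimension estimate for a characteristic variety,
and the Casimir operator.

Keywords. Bernstein--Sato polynomial, affine cone, linear syzygies,
highest weight orbit.

MSC(2020). 14F10, 13D02, 14M15, 32C38.
\end{abstract}

\begingroup\small
\tableofcontents
\endgroup

\section{Introduction}\label{sec:introduction}
The cone over a smooth projective hypersurface is one of the first
singularities whose Bernstein--Sato polynomial was computed: the roots
coming from the vertex are read off from the grading of the Jacobian ring.
Budur, Musta\c t\u a, and Saito \cite{BMS} attached such a polynomial
$b_I(s)$ to every ideal $I$, so the same problem can be posed for cones of
any codimension. A log resolution restricts the roots modulo integers. It
does not decide which integral shifts occur, or how often.

We solve this problem for sufficiently positive embeddings. Let
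$S=\C[x_1,\ldots,x_n]$ and let $I\subset S$ be a nonzero ideal generated by
quadrics. We call $I$ \emph{linearly presented} if its module of syzygies
is generated by linear ones. Put
\[
 X=\Proj(S/I)\subset\PP^{n-1},\qquad d=\dim X,\qquad
 \eps=\max_{p\in X}\dim T_pX,
\]
and assume $X\ne\varnothing$. Let $\I$ be the ideal sheaf of $X$, and let
$b_\I(s)$ be the least common multiple of its local Bernstein--Sato
polynomials on $\PP^{n-1}$. Polynomials of ideals are monic and unshifted,
so a smooth subvariety of codimension $c$ has polynomial $s+c$. By
\cite[Theorem~2.5]{BMS}, the shifted polynomial
$b_X(s)=b_\I(s-(n-1-d))$ depends only on the scheme $X$.

Earlier formulas for non-principal ideals rely on a torus action or on a
multiplicity-free action. Monomial ideals are treated in
\cite[Section~4]{BMS}. L\H orincz, Raicu, Walther, and Weyman \cite{LRWW}
handled maximal minors and submaximal Pfaffians, which include the cones
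over $\PP^1\times\PP^k$ and $\Gr(2,5)$. Chen and Zuo \cite{CZpf} determined
the polynomial of every generic Pfaffian ideal, and hence of the cone over
each $\Gr(2,m)$. They also proved that $-(n+u)/e$ is a root for $0\le u<e$
whenever $I$ is generated by forms of degree $e$ with generically injective
differential \cite[Theorem~3.6]{CZan}. That result supplies the two vertex
roots below. Our contribution is the matching upper bound, which needs no
group action.

\begin{maintheorem}[Arbitrary projective schemes]\label{thm:scheme}
Suppose that $I$ is linearly presented, that $X$ contains no line and no
conic, and that $n\ge3\eps+4$. Then
\begin{equation}\label{eq:main}
 b_I(s)=b_\I(s)\Bigl(s+\frac n2\Bigr)\Bigl(s+\frac{n+1}2\Bigr),
\end{equation}
and the roots $-n/2$ and $-(n+1)/2$ are simple.

In particular, let $R$ be any standard graded $\C$-algebra with $X=\Proj R$
of dimension $d\ge1$. Write its $k$th Veronese subalgebra as
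$\Sym(R_k)/I^{\langle k\rangle}$, and put $n_k=\dim R_k$. For all $k\gg0$,
\begin{equation}\label{eq:veronese}
 b_{I^{\langle k\rangle}}(s)=b_X(s+n_k-1-d)
 \Bigl(s+\frac{n_k}2\Bigr)\Bigl(s+\frac{n_k+1}2\Bigr).
\end{equation}
\end{maintheorem}

Here $X$ may be singular, reducible, or nonreduced. When $X$ is smooth, the
numerical hypothesis can be weakened, and lines and conics can be allowed.

\begin{maintheorem}[Smooth varieties]\label{thm:smooth}
Suppose that $I$ is linearly presented, that $X$ is smooth of pure dimension
$d$, and that $H^1(L,N_{L/X})=0$ for every line $L\subset X$. If
$n\ge2d+4$, then
\begin{equation}\label{eq:smooth}
 b_I(s)=(s+n-1-d)\Bigl(s+\frac n2\Bigr)\Bigl(s+\frac{n+1}2\Bigr).
\end{equation}
\end{maintheorem}

Thus the polynomial remembers only $n$ and $d$. For a smooth hypersurface,
by contrast, the number of roots grows with the degree. For flag varieties
every hypothesis of Theorem~\ref{thm:smooth} except the inequality is
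automatic.

\begin{maintheorem}[Highest weight orbits]\label{thm:orbit}
Let $V$ be an irreducible representation of dimension $n$ of a connected
complex semisimple group. Let $X\subset\PP(V)$ be the closed orbit, let
$d=\dim X$, and let $I$ be its homogeneous ideal. If $n\ge2d+4$, then
$b_I(s)$ is given by \eqref{eq:smooth}.
\end{maintheorem}

For example, the Pl\"ucker ideal of $\Gr(3,7)$ and the ideal of the minimal
nilpotent orbit of $E_8$ have the polynomials
\[
 (s+35/2)(s+18)(s+22)\qquad\text{and}\qquad(s+124)(s+249/2)(s+190).
\]
Some inequality is necessary, since a smooth quadric has polynomial
$(s+1)(s+n/2)$. We do not treat the range $n\le2d+3$. Among Grassmannians,
Theorem~\ref{thm:orbit} and \cite{CZpf} together leave only $\Gr(3,6)$.

The upper bound is proved without writing down a global functional
equation. The generators of $I$ define a rational map from $\PP^{n-1}$ to
another projective space. Wherever its inverse is regular, a first-order
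operator turns a functional equation for $\I$ into one for $I$. The failure
of the global equation then generates a $\D$-module lying over the
remaining locus. Linear syzygies relate that locus to the secant lines of
$X$. There are too few of these to carry a component of a characteristic
variety, so the module is zero.

Section~\ref{sec:preliminaries} sets up the graph module and states the
known results we use. Section~\ref{sec:upper} proves a divisibility
criterion for ideals generated in any single degree.
Section~\ref{sec:syzygies} verifies the criterion from linear syzygies.
Section~\ref{sec:roots} shows that all the factors occur and proves
Theorems~\ref{thm:scheme} and~\ref{thm:smooth}. Section~\ref{sec:orbits}
proves Theorem~\ref{thm:orbit} and gives examples.

\section{Preliminaries}\label{sec:preliminaries}
In this section and the next, $I=(f_1,\ldots,f_a)\subset S$ is generated by
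linearly independent forms of one degree $e\ge1$. We write
$F=(f_1,\ldots,f_a):\C^n\to\C^a$ and define $X$ and $\I$ as above.

\subsection{The graph module}\label{subsec:graph}
Let $\D$ be the Weyl algebra in the variables $x_1,\ldots,x_n$,
$y_1,\ldots,y_a$, and set
\[
 t_j=\partial_{y_j},\qquad g=\sum_jy_jf_j,\qquad \delta=\exp(g),\qquad
 M=S[y]\delta,\qquad s=\sum_jy_jt_j.
\]
With $\partial_{t_j}=-y_j$, the module $M$ is the direct image of $S$ under
the graph embedding of $F$, and $s=-\sum_j\partial_{t_j}t_j$. We have
\begin{equation}\label{eq:basic}
 t_j\delta=f_j\delta,\qquad \sum_ix_i\partial_{x_i}\delta=es\,\delta.
\end{equation}
Give $t_j$ weight $1$, give $y_j$ weight $-1$, and give $x_i$ and
$\partial_{x_i}$ weight $0$. Let $\D^k$ be the part of weight $k$. Then
$Ps=(s+k)P$ for $P\in\D^k$. Put
\[
 U^k=\sum_{j\ge k}\D^j\delta,\qquad
 Q=\bigoplus_{k\in\mathbb Z}U^k/U^{k+1}.
\]
The graded $\D$-module $Q$ is generated by the class
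$\bar\delta\in U^0/U^1$. By definition \cite[Section~2.4]{BMS}, $b_I$ is the
monic polynomial of least degree with $b_I(s)\delta\in U^1$, that is, with
$b_I(s)\bar\delta=0$.

\subsection{Known roots}\label{subsec:known}
We use the following facts from \cite[Theorem~2 and Section~2]{BMS}. The
polynomial of an ideal on a smooth variety is independent of the
generators, is unchanged by a smooth factor, and is the least common
multiple of the local polynomials. Its roots are rational, and the largest
is minus the log canonical threshold. In particular all roots are negative.

On $\{x_i\ne0\}\simeq\C^*\times\C^{n-1}$, the ideal $I$ is the pullback of
$\I$ from an affine chart of $\PP^{n-1}$. Hence
\begin{equation}\label{eq:divides}
 b_\I(s)\mid b_I(s).
\end{equation}

\begin{theorem}[{Chen--Zuo \cite[Theorem~3.6]{CZan}}]\label{thm:CZ}
If $dF_v$ has rank $n$ at some $v\in\C^n$, then $-(n+u)/e$ is a root of
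$b_I(s)$ for each integer $0\le u<e$.
\end{theorem}

\subsection{Characteristic varieties}\label{subsec:char}
Filter $\D$ by the order in $\partial_x$ and $t$. Characteristic varieties
lie in $T^*\C^{n+a}$, with coordinates $(x,y,\xi,t)$. By involutivity
\cite{Gabber}, every irreducible component of the characteristic variety of
a finitely generated $\D$-module has dimension at least $n+a$. Let
\[
 W=\overline{\{(x,\ y,\ \kappa\,dF_x^{\mathsf T}y,\ \kappa F(x)):
           x\in\C^n,\ y\in\C^a,\ \kappa\in\C\}}
\]
be the closure of the set of multiples of $dg$. Kashiwara's theorem
\cite[Theorem~5.3]{Kashiwara} states that $\D[\sigma]g^\sigma$ has
characteristic variety $W$. The comparison between $g^\sigma$ and the graph
module in the next proof follows Musta\c t\u a \cite{Mustata}.

\begin{lemma}\label{lem:char}
One has $\Ch(Q)\subseteq W$.
\end{lemma}
\begin{proof}
Since $sg^\sigma=\sigma g^\sigma$, we have $\D[\sigma]g^\sigma=\D g^\sigma$.
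For $P\in\D$, the chain rule gives polynomials $c_m\in S[y]$ with
\[
 Pg^\sigma=\sum_mc_m\,\sigma(\sigma-1)\cdots(\sigma-m+1)g^{\sigma-m},
 \qquad P\delta=\sum_mc_m\delta.
\]
If $Pg^\sigma=0$, then every $c_m$ vanishes, so $P\delta=0$. The ideal
$\Ann_\D g^\sigma$ is graded by weight, because $g$ is homogeneous in $y$.
It therefore kills $\bar\delta$, and $Q$ is a quotient of $\D g^\sigma$.
\end{proof}

\section{An upper bound at the vertex}\label{sec:upper}
Throughout this section, put
\begin{equation}\label{eq:candidate}
 b(s)=b_\I(s)\prod_{u=0}^{e-1}\Bigl(s+\frac{n+u}e\Bigr),\qquad
 w=b(s)\bar\delta\in Q.
\end{equation}
We give a geometric condition that forces $w=0$.

\subsection{Equations on the projective charts}\label{subsec:charts}
\begin{lemma}\label{lem:chart}
Let $\ell$ be a nonzero linear form. Choose linear coordinates with
$x_1=\ell$, and put $x'=(x_2,\ldots,x_n)$. There are finitely many
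polynomials $c_{\alpha\beta\gamma}$ such that, in $M[\ell^{-1}]$,
\begin{equation}\label{eq:chart}
 \ell^e\,b_\I(s)\delta=\sum_{\gamma}\ \sum_{|\beta|=|\alpha|+1}
 \ell^{|\gamma|}\partial_{x'}^\gamma\,y^\alpha t^\beta\,
 c_{\alpha\beta\gamma}(x'/\ell)\,\delta.
\end{equation}
In particular a power of $\ell$ kills $w$.
\end{lemma}
\begin{proof}
On the chart with coordinates $z=x'/\ell$, the sheaf $\I$ is generated by
the polynomials $f_j(1,z)$. Form their graph module, and mark its symbols
with a tilde. The element $b_\I(\tilde s)\tilde\delta$ is a sum of terms
$\partial_z^\gamma\tilde y^\alpha\tilde t^\beta c(z)\tilde\delta$ with
$|\beta|\ge|\alpha|+1$. Using $\tilde t_j\tilde\delta=f_j(1,z)\tilde\delta$,
we may arrange that $|\beta|=|\alpha|+1$.

Pull this identity back by $z=x'/\ell$, $\tilde y=\ell^ey$. The substitution
sends $\tilde\delta$ to $\delta$. It intertwines $\partial_{z_i}$,
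$\tilde t_j$, $\tilde s$ with $\ell\partial_{x_i}$, $\ell^{-e}t_j$, $s$,
respectively. Since $\ell$ commutes with these operators, we obtain
\eqref{eq:chart}. After multiplication by a large power of $\ell$, its right
side lies in $U^1$. This proves the last assertion.
\end{proof}

\subsection{A localized functional equation}\label{subsec:local}
\begin{definition}\label{def:invertible}
We say that $F$ is \emph{invertible at} $[t^0]\in\PP^{a-1}$ if there are a
nonzero linear form $\ell\in S$ and forms $h,p_1,\ldots,p_n\in\C[t]$ of a
common degree such that
\begin{equation}\label{eq:inverse}
 h(t^0)\ne0,\qquad h(F)\,x_i=p_i(F)\,\ell\quad(1\le i\le n).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:local}
If \eqref{eq:inverse} holds, then a power of $h(t)$ kills $w$.
\end{proposition}
\begin{proof}
Let $r=\deg h$. If $h(F)=0$, then $h(t)b(s)\delta=b(s+r)h(F)\delta=0$.
Assume therefore that $h(F)\ne0$, and take coordinates with $x_1=\ell$.

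The free $S$-module $M$ embeds in $M'=M[(\ell\,h(F))^{-1}]$. On $M'$, the
operators $t_j-f_j$ commute and are locally nilpotent. Hence $h(t)$ is
invertible on $M'$, and $M'$ is a module over the Ore localization
$\D_h=\D[h(t)^{-1}]$. This ring is again graded by weight. The elements
$\varphi_i=p_i(t)/h(t)$ have weight zero, commute with functions of $x$, and
satisfy
\[
 \varphi_i\delta=(x_i/\ell)\,\delta.
\]
In \eqref{eq:chart} we may therefore replace
$c_{\alpha\beta\gamma}(x'/\ell)$ by
$c_{\alpha\beta\gamma}(\varphi_2,\ldots,\varphi_n)$. This removes all
negative powers of $\ell$ and gives
\begin{equation}\label{eq:polefree}
 \ell^e\,b_\I(s)\delta=P\delta,\qquad P\in\D_h\text{ of weight }1.
\end{equation}

Now put $\theta=\sum_i\partial_{x_i}\varphi_i$. It has weight zero, so it
commutes with $s$. For $u\ge0$, equation \eqref{eq:basic} gives
\[
 \theta(\ell^{u+1}\delta)=\sum_i\partial_{x_i}(x_i\ell^u\delta)
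 =(es+n+u)\,\ell^u\delta.
\]
Applying $\theta^e$ to \eqref{eq:polefree} yields
$e^e\,b(s)\delta=\theta^eP\delta$. For large $N$, the operator
$h(t)^N\theta^eP$ belongs to $\D^{Nr+1}$. Thus
$h(t)^Nb(s)\delta\in U^{Nr+1}$, which says that $h(t)^Nw=0$ in
$U^{Nr}/U^{Nr+1}$.
\end{proof}

\subsection{Limits of conormal vectors}\label{subsec:limits}
Let $B\subset\PP^{n-1}\times\PP^{a-1}$ be the closure of the graph of
$[v]\mapsto[F(v)]$. It is the blow-up of $\I$. Write
$\pi:B\to\PP^{a-1}$ for the second projection. Let
$\Gamma\subset B\times\C^a$ be the set of triples $([v],[t],y)$ for which
there are sequences $v_k\to v$ and $y_k\to y$ with
\begin{equation}\label{eq:limit}
 F(v_k)\ne0,\qquad [F(v_k)]\to[t],\qquad
 \frac{\|dF_{v_k}^{\mathsf T}y_k\|}{\|F(v_k)\|}\to0.
\end{equation}
For $\Sigma\subseteq\PP^{a-1}$, let $\Gamma_\Sigma$ be the part of $\Gamma$
where $[t]\in\Sigma$.

\begin{lemma}\label{lem:limit}
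If $(0,y,\xi,t)\in W$ and $t\ne0$, then $([v],[t],y)\in\Gamma$ for some
$v\ne0$.
\end{lemma}
\begin{proof}
The Zariski and Euclidean closures of a constructible set agree. So there
are $x_k\to0$, $y_k\to y$, and $\kappa_k\in\C$ such that
$\kappa_kF(x_k)\to t$ and $\kappa_k\,dF_{x_k}^{\mathsf T}y_k\to\xi$. For
large $k$ we have $F(x_k)\ne0$. Put $v_k=x_k/\|x_k\|$, and pass to a
subsequence with limit $v$. By homogeneity,
\[
 \frac{\|dF_{v_k}^{\mathsf T}y_k\|}{\|F(v_k)\|}
 =\|x_k\|\,\frac{\|\kappa_k\,dF_{x_k}^{\mathsf T}y_k\|}{\|\kappa_kF(x_k)\|}
 \longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The divisibility criterion}\label{subsec:criterion}
\begin{theorem}\label{thm:criterion}
Let $\Sigma\subseteq\PP^{a-1}$ be a closed set outside which $F$ is
invertible. Suppose that $\Gamma_\Sigma$ is contained in a constructible
subset of $B\times\C^a$ of dimension at most $a-2$. Then
\[
 b_I(s)\ \Big|\ b_\I(s)\prod_{u=0}^{e-1}\Bigl(s+\frac{n+u}e\Bigr).
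\]
\end{theorem}
\begin{proof}
Let $C=\Ch(\D w)$. It is the zero set of the principal symbols of
$\Ann_\D w$. Lemmas~\ref{lem:char} and~\ref{lem:chart} give
$C\subseteq W\cap\{x=0\}$. By Proposition~\ref{prop:local}, every point of
$C$ with $t\ne0$ has $[t]\in\Sigma$. By Lemma~\ref{lem:limit}, the pair
$([t],y)$ then lies in the projection of $\Gamma_\Sigma$. Adding one
dimension for the scale of $t$ and $n$ dimensions for $\xi$, we get
\[
 \dim\bigl(C\cap\{t\ne0\}\bigr)\le(a-2)+1+n<n+a.
\]
No component of $C$ is this small. Hence $C\subseteq\{t=0\}$.

By the Nullstellensatz, for each $j$ some operator $P\in\Ann_\D w$ of order
$N$ has principal symbol $t_j^N$. Since $w$ is homogeneous, the component of
$P$ of weight $N$ also kills $w$. A monomial
$x^\mu y^\alpha\partial_x^\gamma t^\beta$ of order at most $N$ has weight
$N$ only if $\alpha=0$, $\gamma=0$, and $|\beta|=N$. This component is
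therefore exactly $t_j^N$.

It follows that, for some $m$, all monomials $t^\beta$ with $|\beta|=m$ kill
$w$. So does
\[
 \sum_{|\beta|=m}\frac{m!}{\beta!}\,y^\beta t^\beta=s(s-1)\cdots(s-m+1).
\]
But $b_I(s)$ also kills $w$, and its roots are negative. The two polynomials
are coprime, so $w=0$.
\end{proof}

\section{Linear syzygies and secant lines}\label{sec:syzygies}
From now on $e=2$, the ideal $I$ is linearly presented, and $X$ is nonempty.

\subsection{The fibers of the quadratic map}\label{subsec:fibers}
That linear syzygies force linear fibers is a known principle; see
\cite{HKS,Vermeire}. We record the form we need. Let
$\sum_j\ell_{\nu j}f_j=0$ run through a basis of the linear syzygies. Define
a matrix $\Theta(t)$ of linear forms by
\[
 \sum_j\ell_{\nu j}(x)\,t_j=\sum_i\Theta_{\nu i}(t)\,x_i,
\]
so that $\Theta(F(x))\,x=0$. Put
\[
 \Lambda_t=\ker\Theta(t)\subseteq\C^n,\qquad
 \Sigma=\{[t]\in\PP^{a-1}:\dim\Lambda_t\ge2\}.
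\]

\begin{lemma}\label{lem:fibers}
\begin{enumerate}
\item The map $F$ is invertible at every point outside the closed set
$\Sigma$.
\item The blow-up $B$ is a closed subscheme of $\{\Theta(t)x=0\}$. The two
schemes agree over $\PP^{n-1}\setminus X$, and everywhere if $X$ is smooth.
\item If $\PP(\Lambda_t)\not\subset X$, then $F|_{\Lambda_t}=q\,t$ for a
nonzero quadratic form $q$ on $\Lambda_t$.
\item If $F(v)\ne0$, then $\ker dF_v$ is a proper subspace of
$\Lambda_{F(v)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $[t^0]\notin\Sigma$, some minor $h$ of $\Theta$ of size $n-1$ is nonzero
at $t^0$. Let $\ell$ be the variable of the omitted column. Cramer's rule,
applied to the corresponding rows of $\Theta(F(x))x=0$, gives
\eqref{eq:inverse}. This proves (1).

Since the linear syzygies present $\I$, the scheme $\{\Theta(t)x=0\}$ is
$\Proj\Sym\I$. The symmetric algebra surjects onto the Rees algebra. The
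surjection is an isomorphism wherever $\I$ is the unit ideal or is generated
by a regular sequence. This proves (2). In particular $F(v)\in\C t$ for
$[v]\in\PP(\Lambda_t)\setminus X$, which gives (3).

Differentiating $\Theta(F(x))x=0$ at $v$ in a direction $v'$ gives
$\Theta(dF_vv')v+\Theta(F(v))v'=0$. Thus
$\ker dF_v\subseteq\Lambda_{F(v)}$. The vector $v$ lies in the second space
but not in the first, since $dF_vv=2F(v)$. This proves (4).
\end{proof}

For $k\ge1$, divide the set of $[t]$ with $\dim\PP(\Lambda_t)=k$ into two
constructible parts:
\[
 \Sigma_k'\quad\text{where }\PP(\Lambda_t)\not\subset X,\qquad
 \Sigma_k''\quad\text{where }\PP(\Lambda_t)\subset X.
\]

\begin{lemma}\label{lem:secant}
If $\Sigma_k'$ is nonempty, then $\dim\Sigma_k'\le2\eps+2-2k$.
\end{lemma}
\begin{proof}
Consider pairs $([t],L)$, where $[t]\in\Sigma_k'$ and
$L\subseteq\PP(\Lambda_t)$ is a line not contained in $X$. They form a
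family of dimension $\dim\Sigma_k'+2k-2$. By Lemma~\ref{lem:fibers}(3), the
scheme $L\cap X$ has length two. It determines $L$, and $L$ determines $[t]$
as the value of $[F]$ on $L\setminus X$. A subscheme of length two is a pair
of points or a point with a tangent direction. These form a family of
dimension at most $\max(2d,\,d+\eps-1)\le2\eps$.
\end{proof}

\subsection{Schemes without lines or conics}\label{subsec:singular}
\begin{proposition}\label{prop:singular}
If $X$ contains no line and no conic and $n\ge3\eps+4$, then $\Sigma$
satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{proposition}
\begin{proof}
Every $\Sigma_k''$ is empty. If $[t]\in\Sigma_k'$, then $X$ contains a
quadric hypersurface of $\PP^k$, which forces $k=1$. Thus
$\Sigma=\Sigma_1'$, and Lemma~\ref{lem:secant} gives
$\dim\pi^{-1}(\Sigma)\le2\eps+1$.

Let $([v],[t])\in\pi^{-1}(\Sigma)$. If $[v]\in X$, then $\ker dF_v$ is the
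Zariski tangent space of the cone, of dimension at most $\eps+1$. Otherwise
its dimension is at most one, by Lemma~\ref{lem:fibers}(4). So $dF_v$ has
rank at least $n-1-\eps$. Condition \eqref{eq:limit} implies
$dF_v^{\mathsf T}y=0$. Hence $\Gamma_\Sigma$ lies in a constructible set of
dimension at most
\[
 (2\eps+1)+a-(n-1-\eps)=a+3\eps+2-n\le a-2.\qedhere
\]
\end{proof}

\subsection{Smooth varieties}\label{subsec:smooth}
Assume that $X$ satisfies the hypotheses of Theorem~\ref{thm:smooth}. Then
$\eps=d$. The blow-up $B$ and its exceptional divisor $E$ are smooth. By
Lemma~\ref{lem:fibers}(2), the scheme-theoretic fiber of $\pi$ over $[t]$ is
$\PP(\Lambda_t)$.

\begin{lemma}\label{lem:lines}
If $\Sigma_k''$ is nonempty, then $\dim\Sigma_k''\le2d-1-2k$.
\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $X$, of rank $c=n-1-d$. The quadrics $f_j$
generate $N^\vee(2)$, so $N(-2)$ is a subbundle of $\OO_X^a$. For
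$[v]\in X$, the pair $([v],[t])$ lies in $B$ exactly when $t$ lies in the
fiber of this subbundle at $[v]$. Consequently a line $L\subset X$ is
contained in $\PP(\Lambda_t)$ exactly when
$t\in H^0(L,N(-2)|_L)\subseteq\C^a$.

Put $\iota=\deg T_X|_L$. The summands of $N(-2)|_L$ have degree at most $0$.
They have degree at least $-1$, because $N(-1)$ is globally generated. Their
total degree is $n-\iota-2c$. Hence
\[
 h^0(L,N(-2)|_L)=c+(n-\iota-2c)=d+1-\iota.
\]
Since $H^1(L,N_{L/X})=0$, the Hilbert scheme of lines on $X$ has dimension
$h^0(L,N_{L/X})=\iota+d-3$ at $L$. The pairs $([t],L)$ with
$L\subseteq X\cap\PP(\Lambda_t)$ therefore form a family of dimension at most
$(d-\iota)+(\iota+d-3)=2d-3$. Over each point of $\Sigma_k''$ this family has
a fiber of dimension $2k-2$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $(p,y)\in\Gamma$, where $p=([v],[t])$ and $\dim\PP(\Lambda_t)=k$. Put
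$T=T_pB$ if $p\notin E$, and $T=T_pE$ if $p\in E$. Then $y\cdot t=0$, and $y$
annihilates $d\pi_p(T)$. These conditions define a space of vectors $y$ of
dimension at most $a-n+k$ if $p\notin E$, and at most $a-n+k+1$ if $p\in E$.
\end{lemma}
\begin{proof}
We may assume that $v$ and the sequence $v_m$ in \eqref{eq:limit} lie in an
affine chart $\{x_i=1\}$. Let $p_m\in B$ be the point over $v_m$, so that
$p_m\to p$. Choose $j$ with $t_j\ne0$. The function
$\rho_y=(y\cdot F)/f_j$ is regular on $B$ near $p$, and it is the pullback of
a local equation of the hyperplane $y^\perp$. Moreover
$\|F(v_m)\|/|f_j(v_m)|$ is bounded.

Euler's identity $2\,y_m\cdot F(v_m)=v_m\cdot dF_{v_m}^{\mathsf T}y_m$ and
\eqref{eq:limit} show that $\rho_{y_m}(p_m)\to0$. Thus $\rho_y(p)=0$.

Let $\eta$ be a holomorphic vector field near $[v]$ that preserves $\I$. It
lifts to $B$, and $\eta(f_j)/f_j$ is bounded along $v_m$. By
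\eqref{eq:limit},
\[
 (\eta\rho_y)(p)=\lim_{m\to\infty}
 \Bigl(\frac{\eta(y_m\cdot F)}{f_j}
       -\rho_{y_m}\frac{\eta(f_j)}{f_j}\Bigr)(v_m)=0.
\]
If $p\notin E$, every vector field qualifies. If $p\in E$, take local
coordinates with $X=\{z_1=\cdots=z_c=0\}$. The fields $\partial_{z_i}$ for
$i>c$ and $z_i\partial_{z_{i'}}$ for $i,i'\le c$ qualify, and their lifts
span $T_pE$. In both cases $d\rho_y$ vanishes on $T$.

Finally, $\ker d\pi_p$ is the tangent space of the fiber, of dimension $k$.
We have therefore imposed at least $1+\dim T-k$ independent conditions on
$y$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Under the hypotheses of Theorem~\ref{thm:smooth}, the set $\Sigma$ satisfies
the hypotheses of Theorem~\ref{thm:criterion}.
\end{proposition}
\begin{proof}
Over a point of $\Sigma_k'$, the fiber of $\pi$ meets $E$ in a quadric of
dimension $k-1$. Over a point of $\Sigma_k''$, it lies in $E$.
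Lemmas~\ref{lem:secant}, \ref{lem:lines}, and~\ref{lem:tangent} give the
following upper bounds for dimensions.
\[
\begin{array}{l|l|l|l}
 \text{stratum}&\text{points }p&\text{vectors }y&\text{total}\\\hline
 \pi^{-1}(\Sigma_k')\setminus E&2d+2-k&a-n+k&a+2d+2-n\\
 \pi^{-1}(\Sigma_k')\cap E&2d+1-k&a-n+k+1&a+2d+2-n\\
 \pi^{-1}(\Sigma_k'')&2d-1-k&a-n+k+1&a+2d-n
\end{array}
\]
Since $n\ge2d+4$, each total is at most $a-2$.
\end{proof}

\section{Occurrence of the roots}\label{sec:roots}
\begin{proof}[Proof of Theorems~\ref{thm:scheme} and~\ref{thm:smooth}]
By Proposition~\ref{prop:singular} or~\ref{prop:smooth} and
Theorem~\ref{thm:criterion}, the polynomial $b_I$ divides the right side of
\eqref{eq:main}. For the converse, note that $n\ge2\eps+4$ in both cases.

A point $[v]\notin X$ with $[F(v)]\in\Sigma$ lies in $\PP(\Lambda_t)$ for
some $k\ge1$ and some $[t]\in\Sigma_k'$. By Lemma~\ref{lem:secant}, such
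points form a set of dimension at most $2\eps+1<n-1$. For general $v$ the
space $\Lambda_{F(v)}$ is therefore one-dimensional, and $dF_v$ is injective
by Lemma~\ref{lem:fibers}(4). Theorem~\ref{thm:CZ} shows that $-n/2$ and
$-(n+1)/2$ are roots of $b_I$.

At every point of $X$, the sheaf $\I$ contains $n-1-\eps$ members of a local
coordinate system. Hence
\[
 \lct(\I)\ge n-1-\eps\ge\frac{n+2}2,
\]
and neither of these two numbers is a root of $b_\I$. Together with
\eqref{eq:divides}, this proves \eqref{eq:main} and the simplicity of the two
roots. If $X$ is smooth of pure dimension $d$, then $b_\I(s)=s+n-1-d$, which
gives \eqref{eq:smooth}.

It remains to prove \eqref{eq:veronese}. Bruns, Conca, and R\"omer
\cite{BCR} showed that, for any standard graded algebra and all $k\gg0$, the
ideal $I^{\langle k\rangle}$ is generated by quadrics and linearly presented.
Every curve on $X$ has degree at least $k$ in this embedding, so there are no
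lines or conics when $k\ge3$. The number $\eps$ does not depend on $k$,
whereas $n_k\to\infty$ because $d\ge1$. Thus \eqref{eq:main} applies, with
$b_\I(s)=b_X(s+n_k-1-d)$.
\end{proof}

\begin{corollary}[Curves]\label{cor:curves}
Let $X\subset\PP^{n-1}$ be a smooth connected curve of genus $\gamma$, with
$n\ge6$. Suppose that it is embedded by a complete linear series of degree at
least $2\gamma+3$, or that it is a canonical curve of Clifford index at least
three. Then its homogeneous ideal has
\[
 b_I(s)=(s+n-2)\Bigl(s+\frac n2\Bigr)\Bigl(s+\frac{n+1}2\Bigr).
\]
\end{corollary}
\begin{proof}
The ideal is generated by quadrics and linearly presented, by \cite{Green} in
the first case and by \cite{Schreyer,Voisin} in the second. The curve contains
no line, so Theorem~\ref{thm:smooth} applies.
\end{proof}

\begin{remark}
For a reduced complete intersection, the polynomial and the codimension
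together decide whether the singularities are rational
\cite[Theorem~4]{BMS}. Corollary~\ref{cor:curves} shows that no criterion of
this kind exists in general. For $n\ge7$, a rational normal curve, an elliptic
normal curve, and a general canonical curve in $\PP^{n-1}$ have the same
polynomial. Only the first of the three cones has a rational singularity.
\end{remark}

\section{Highest weight orbits}\label{sec:orbits}
\subsection{The Casimir operator and linear syzygies}\label{subsec:casimir}
Let $V$, $X$, and $I$ be as in Theorem~\ref{thm:orbit}. Put $H=V^*$, so that
$S=\Sym H$. Let $\lambda$ be the highest weight of $H$, and let $\varrho$ be
the half-sum of the positive roots. Fix a Hermitian product
$\langle\ ,\ \rangle$ on $H$ invariant under a maximal compact subgroup. For
dual bases $X_\alpha$, $X^\alpha$ of the Lie algebra with respect to the
Killing form, define
\[
 A=(\lambda,\lambda)-\sum_\alpha X_\alpha\otimes X^\alpha
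 \in\operatorname{End}(H\otimes H).
\]
On an irreducible summand of highest weight $\mu$, it acts by the scalar
$\frac12(2\lambda-\mu,\,2\lambda+\mu+2\varrho)$. So $A$ is positive
semidefinite, and its kernel is the unique summand of highest weight
$2\lambda$. That summand consists of symmetric tensors.

Identify $S_m$ with the symmetric tensors in $H^{\otimes m}$, so that
multiplication is symmetrization. The quotient $S_2/I_2$ is irreducible of
highest weight $2\lambda$. Hence $I_2=A(S_2)$, which is Kostant's description
of the quadrics, and $A$ is positive definite on $I_2$.

Write $A_{ij}$ for the action of $A$ on the tensor factors $i$ and $j$. Since
$A$ commutes with the diagonal action of the Lie algebra,
\begin{equation}\label{eq:braid}
 [A_{12},\,A_{13}+A_{23}]=0.
\end{equation}

The next statement is classical for Veronese embeddings \cite{Green}. We give
a proof that covers every case we need.

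\begin{proposition}\label{prop:casimir}
The ideal $I$ is generated by quadrics and is linearly presented.
\end{proposition}
\begin{proof}
The algebra $S/I$ is Koszul \cite{Bezrukavnikov,IM}. For a Koszul algebra,
$\operatorname{Tor}^S_i(S/I,\C)$ vanishes in degrees greater than $2i$; see
\cite{ACI}. Thus $I$ is generated by quadrics, and its syzygies are generated
by
\[
 Z_3=\ker(I_2\otimes H\to S_3)\quad\text{and}\quad
 Z_4=\ker(I_2\otimes S_2\to S_4).
\]
We must show that $Z_4=S_1\cdot Z_3$. The right side is the image of
$Z_3\otimes H$ under symmetrization in the last two factors.

On $I_2\otimes H^{\otimes m}$ use the Hermitian product
$\langle z,z'\rangle_A=\langle A_{12}^{-1}z,z'\rangle$. For $u\in S_3$ and
$z\in I_2\otimes H$, we have
$\langle A_{12}u,z\rangle_A=\langle u,z\rangle$. So the orthogonal complement
of $Z_3$ for this product is $A_{12}(S_3)$.

Let $z\in Z_4$ be orthogonal to $S_1\cdot Z_3$ for the same product. Since $z$
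is symmetric in its last two factors, it is orthogonal to $Z_3\otimes H$.
Therefore
\[
 z=A_{12}u\qquad\text{for some }u\in S_3\otimes H.
\]
Let $z_{ij}$ be the image of $z$ under any permutation of the factors taking
$\{1,2\}$ to $\{i,j\}$. This is well defined, because $z$ is fixed by $(12)$
and $(34)$. The condition $z\in Z_4$ says that $\sum_{i<j}z_{ij}=0$. The
symmetry of $u$ gives $z_{13}=A_{13}u$ and $z_{23}=A_{23}u$.

By \eqref{eq:braid}, the operator $P=(A_{13}+A_{23})A_{12}$ is a product of
commuting positive semidefinite operators, so it is positive semidefinite.
Applying $(34)$ for the first equality below, we obtain
\[
 \langle z,z_{14}+z_{24}\rangle=\langle z,z_{13}+z_{23}\rangle
 =\langle Pu,u\rangle\ge0.
\]
Pairing $z$ with $\sum z_{ij}=0$ now gives
\[
 0=\bigl(\|z\|^2+\operatorname{Re}\langle z,z_{34}\rangle\bigr)
   +2\langle Pu,u\rangle.
\]
The first summand is nonnegative, because $\|z_{34}\|=\|z\|$. Hence $Pu=0$,
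that is, $(A_{13}+A_{23})z=0$. Positivity gives $A_{13}z=0$, so $z$ is also
fixed by $(13)$. The transpositions $(12)$, $(13)$, $(34)$ generate the
symmetric group. Thus $z$ equals its own symmetrization, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The variety $X$ is smooth and its tangent bundle is globally generated. For a
line $L\subset X$, the quotient $N_{L/X}$ is then globally generated, so
$H^1(L,N_{L/X})=0$. By Proposition~\ref{prop:casimir},
Theorem~\ref{thm:smooth} applies.
\end{proof}

\subsection{Examples}\label{subsec:examples}
\begin{corollary}\label{cor:examples}
One has $b_I(s)=(s+c)(s+n/2)(s+(n+1)/2)$ in each of the following cases.
\begin{enumerate}
\item The Pl\"ucker ideal of $\Gr(k,m)$, where either $3\le k\le m/2$ and
$m\ge7$, or $k=2$ and $m\ge8$. Here $n=\binom mk$ and $c=n-1-k(m-k)$.
\item The ideal of $\PP^{d_1}\times\cdots\times\PP^{d_r}$ embedded by
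$\OO(k_1,\ldots,k_r)$ with all $k_i\ge1$, provided that
$n\ge2\sum_id_i+4$. Here $n=\prod_i\binom{d_i+k_i}{k_i}$ and
$c=n-1-\sum_id_i$.
\item The ideal of the closure of the minimal nilpotent orbit in a simple Lie
algebra $\mathfrak g$ other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Here
$n=\dim\mathfrak g$ and $c=n-2h^\vee+2$, where $h^\vee$ is the dual Coxeter
number.
\end{enumerate}
\end{corollary}
\begin{proof}
Only the inequality $n\ge2d+4$ needs checking, and in (2) it is assumed. In
(1), for $k\ge3$ and $m\ge7$, we have
$n\ge\binom m3\ge m^2/2+4\ge2d+4$. For $k=2$ the inequality reads
$(m-1)(m-8)\ge0$.

In (3), the orbit has dimension $2h^\vee-2$ by \cite{Wang}, so we need
$\dim\mathfrak g-4h^\vee+2\ge0$. In types $A_r$, $B_r$, $C_r$, $D_r$ this
number is
\[
 r^2-2r-2,\qquad(2r-3)(r-2),\qquad(2r+1)(r-2),\qquad(2r-5)(r-2).
\]
For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ it is $0$, $18$, $32$, $63$, $130$. It
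is negative only for $A_1$ and $A_2$.
\end{proof}

For $\Gr(2,m)$ with $m\ge8$, part (1) agrees with the formula of \cite{CZpf}
for Pfaffians of size four.

\phantomsection
\end{document}
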